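\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hO}{\widehat{\Omega}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Forest expansions and the fibers of binary tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study binary Markov models on a tree in which only the leaves are observed.
Zwiernik and Smith showed that the tree cumulants of such a model have a product
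form, and used this to describe the parameters that give a prescribed
distribution. We give short self-contained proofs of these results. Each
transition matrix is written as a sum of two terms, and the product over the
edges is multiplied out. The resulting expansion of a central moment is, term by
term, the relation that defines tree cumulants. The argument needs no induction
on the tree, treats degenerate variables together with all others, and allows
nodes of any degree. We then obtain the identifiability theorem, the explicit
formulas for the parameters and the description of the singular fibers. The
smooth fibers turn out to be disjoint unions of products of simplices. This gives
their exact dimension and corrects the published value for certain boundary
distributions.
\end{abstract}

\maketitle

\section{Introduction}

Markov models on trees with hidden inner nodes are used in phylogenetics and in
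latent structure analysis. Summing out the hidden variables turns a simple product
into a complicated polynomial, and it becomes hard to see what the observed
distribution says about the parameters. For nonsingular parameters this question
was answered by Pearl and Tarsi \cite{PT} and by Chang \cite{Chang}. For binary
variables, Zwiernik and Smith \cite{ZS} treated the singular parameters as well.
They introduced coordinates called tree cumulants, proved that these are products
of suitable parameters \cite[Proposition 4.1]{ZS}, and deduced the geometry of the
fibers of the parametrization \cite[Theorems 5.4 and 5.8]{ZS}. In this paper we
give simpler proofs of the product formula and of both theorems.

The idea can be seen on the tripod tree, which has one hidden node $h$ and three
leaves. Let $\lambda_v$ be the mean of the variable $Y_v\in\{0,1\}$ and let $p_v$
be its marginal distribution. For each leaf $i$ there is a number $\eta_{h,i}$
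such that
\begin{equation}\label{eq:intro}
\P(Y_i=y\mid Y_h=x)=p_i(y)+\eta_{h,i}\,(x-\lambda_h)(2y-1).
\end{equation}
The first summand ignores the edge and the second uses it. Multiplying the three
expressions gives eight terms, one for each set of edges. In the central moment
$\mu_I=\E\prod_{i\in I}(Y_i-\lambda_i)$, a term vanishes unless its edges have
exactly the leaves in $I$ as loose ends. For $|I|\ge2$ only one term survives, and
we find the known formulas \cite{SS}
\[
\mu_{ij}=\lambda_h(1-\lambda_h)\,\eta_{h,i}\eta_{h,j},\qquad
\mu_{123}=\lambda_h(1-\lambda_h)(1-2\lambda_h)\,\eta_{h,1}\eta_{h,2}\eta_{h,3}.
\]
On a larger tree several forests survive. They correspond to the partitions that
define tree cumulants, and the product formula can be read off.

The proof in \cite{ZS} removes a pair of neighboring leaves and proceeds by
induction. It uses moment identities for conditional independence, a vanishing
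theorem for M\"obius functions of lattices and an isomorphism of posets, with
separate arguments for degenerate variables and for the position of the root.
Zwiernik \cite{ZL} later explained the formula through a theory of $L$-cumulants,
which extends Brillinger's conditional cumulant formula to other lattices of
partitions; see also the book \cite{Zbook}. A direct inductive computation for
star trees is given in \cite{MOZ}. None of these tools is needed here.

The technique of multiplying out over sets of edges is old. It is the
high-temperature expansion of the Ising model \cite{vdW}. For variables with
unequal marginal probabilities it is the loop series of Chertkov and Chernyak
\cite{CC}, in the form given by Sudderth, Wainwright and Willsky \cite{SWW} and by
Watanabe and Fukumizu \cite{WF}. Up to normalization, our node weights are those
of \cite[Theorem 1]{WF}. What we add is the observation that on a tree this
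expansion is the moment--cumulant relation. We use a directed version, which
involves no division and so holds on the whole parameter space.

In the study of fibers we keep the framework of \cite{ZS}, which builds on
\cite{MS}: the forest of non-isolated edges, label switching, logarithms of
correlations, and the decomposition of a singular fiber by minimal sets of
vanishing conditions. The simplification comes from a pair of coordinates on each
edge that add along paths and turn every constraint into a sign condition. A
smooth fiber is then visibly a union of products of simplices. The case of one
hidden variable between two observed ones was studied in \cite{Gilula,SS,MSvS}.
One assertion of \cite[Theorem 5.4]{ZS} has to be amended. The dimension stated
there is correct for distributions that come from interior parameters, but it can
be too large otherwise. We give the dimension in all cases.

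Sections \ref{sec:models} and \ref{sec:cumulants} define the model and its tree
cumulants. Section \ref{sec:param} states the product formula, and Section
\ref{sec:fibers} applies it to the fibers. Section \ref{sec:example} works through
the quartet tree. The main proofs are in the two appendices.

\section{Markov models on trees}\label{sec:models}

\subsection{Preliminaries on trees}

Let $T=(V,E)$ be a tree with $n\ge2$ leaves, which we identify with
$[n]=\{1,\dots,n\}$. The other nodes are \emph{inner}. Any node $r$ may serve as
the root, and the edges $(u,v)$ are directed away from it. Paths may traverse edges
in either direction. For non-empty $I\subseteq[n]$, let $T(I)=(V(I),E(I))$ be the
smallest subtree containing $I$, and let $r(I)$ be its node nearest to the root. If
$|I|\geq2$, the nodes of degree one in $T(I)$ are exactly the elements of $I$.

\subsection{The model and its parameters}

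A binary Markov process on $T$ is a random vector $Y\in\{0,1\}^V$ with
\begin{equation}\label{eq:markov}
\P(Y=y)=\theta^{(r)}_{y_r}\prod_{(u,v)\in E}\theta^{(v)}_{y_v|y_u},
\end{equation}
where $\theta^{(r)}$ is a distribution and each $\theta^{(v)}$ is a transition
matrix. The free parameters range over $\Theta_T=[0,1]^{2|E|+1}$. The model $\cM_T$
is the set of resulting distributions of the leaf variables $(Y_1,\dots,Y_n)$.

Following \cite{ZS}, put
\[
\lambda_v=\E Y_v,\qquad \bar\mu_v=1-2\lambda_v,\qquad
\sigma_v^2=\lambda_v(1-\lambda_v)=\tfrac14(1-\bar\mu_v^2),\qquad
\eta_{u,v}=\theta^{(v)}_{1|1}-\theta^{(v)}_{1|0}.
\]
We also write $\eta_e$ for an edge $e=(u,v)$. Since
$\lambda_v=\theta^{(v)}_{1|0}+\eta_{u,v}\lambda_u$, we have
\begin{equation}\label{eq:theta}
\theta^{(r)}_1=\lambda_r,\qquad
\theta^{(v)}_{1|x}=\lambda_v+\eta_{u,v}(x-\lambda_u)\quad(x=0,1).
\end{equation}
So $\theta\mapsto\omega=((\bar\mu_v),(\eta_e))$ is a polynomial map of
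$\R^{|V|+|E|}$ with a polynomial inverse. The image $\Omega_T$ of $\Theta_T$ is
given by $0\le\lambda_v\le1$ for all nodes, together with the \emph{edge
inequalities}
\begin{equation}\label{eq:ineq}
0\le\lambda_v+\eta_{u,v}(x-\lambda_u)\le1\qquad((u,v)\in E,\ x=0,1).
\end{equation}

A node is \emph{degenerate} at $\omega\in\Omega_T$ if $\sigma_v=0$. An edge $(u,v)$
is \emph{active} if $\operatorname{Cov}(Y_u,Y_v)=\sigma_u^2\eta_{u,v}$ is non-zero.
Both ends of an active edge are non-degenerate.

To \emph{switch} a node $v$ is to replace $Y_v$ by $1-Y_v$. This changes the sign
of $\bar\mu_v$ and of $\eta_e$ for the edges $e$ at $v$. Switches commute and
preserve $\Omega_T$. Switching an inner node does not change the distribution of
the leaves.

\section{Edge partitions and tree cumulants}\label{sec:cumulants}

Deleting some edges of $T(I)$ divides $I$ among the remaining components. Let
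$\Pi_{T(I)}$ be the set of partitions of $I$ that arise in this way, ordered by
refinement. Then
\begin{equation}\label{eq:disjoint}
\pi\in\Pi_{T(I)}\iff\text{the trees }T(B),\ B\in\pi,\text{ have no nodes in common pairwise.}
\end{equation}
Indeed, blocks in different components span disjoint trees. Conversely, if these
trees are disjoint, delete all edges that lie in none of them.

Let $\mu_I=\E\prod_{i\in I}(Y_i-\lambda_i)$. The \emph{tree cumulants} are the
numbers $\kappa_I$ satisfying
\begin{equation}\label{eq:def}
\mu_I=\sum_{\pi\in\Pi_{T(I)}}\ \prod_{B\in\pi}\kappa_B
\qquad\text{for all non-empty }I\subseteq[n].
\end{equation}
The right-hand side is $\kappa_I$ plus terms involving smaller sets, so there is
exactly one solution. We have $\kappa_i=0$, and $\kappa_I=\mu_I$ for $|I|\le3$. The
means and the tree cumulants determine the central moments, and hence the
distribution of the leaves.

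The definition in \cite{ZS} uses the M\"obius function $\mm$ of $\Pi_{T(I)}$. It
gives the same numbers.

\begin{lem}
With $\hat1$ the one-block partition,
$\kappa_I=\sum_{\pi\in\Pi_{T(I)}}\mm(\pi,\hat1)\prod_{B\in\pi}\mu_B$.
\end{lem}

\begin{proof}
Let $\nu\in\Pi_{T(I)}$. By \eqref{eq:disjoint}, choosing $\pi\le\nu$ in
$\Pi_{T(I)}$ amounts to choosing an element of $\Pi_{T(B)}$ for each $B\in\nu$.
Multiplying \eqref{eq:def} over the blocks of $\nu$ gives
$\prod_{B\in\nu}\mu_B=\sum_{\pi\le\nu}\prod_{C\in\pi}\kappa_C$. M\"obius inversion
\cite[Proposition 3.7.1]{Stanley} says that $g(\nu)=\sum_{\pi\le\nu}f(\pi)$ for all
$\nu$ implies $f(\nu)=\sum_{\pi\le\nu}\mm(\pi,\nu)g(\pi)$. Take $\nu=\hat1$.
\end{proof}

\section{The product parametrization}\label{sec:param}

For $d\ge1$ define the polynomial
\[
g_d(\lambda)=(1-\lambda)^{d-1}-(-\lambda)^{d-1},\qquad\text{so that}\qquad
g_1=0,\quad g_2=1,\quad g_3=1-2\lambda .
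\]

\begin{theo}[The product formula]\label{thm:main}
Let $T$ be any rooted tree. For every $\omega\in\Omega_T$ and every
$I\subseteq[n]$ with $|I|\ge2$,
\begin{equation}\label{eq:main}
\kappa_I=\sigma_{r(I)}^2\prod_{v\in V(I)\setminus I}g_{\deg v}(\lambda_v)
\prod_{e\in E(I)}\eta_e ,
\end{equation}
with degrees taken in $T(I)$. In particular, if no node of $T$ has degree above
three, then in tree cumulant coordinates $\cM_T$ is the image of $\Omega_T$ under
the map $\lambda_i=\frac12(1-\bar\mu_i)$,
\begin{equation}\label{eq:trivalent}
\kappa_I=\tfrac14\bigl(1-\bar\mu_{r(I)}^2\bigr)
\prod_{v\in V(I)\setminus I}\bar\mu_v^{\,\deg v-2}\prod_{e\in E(I)}\eta_e .
\end{equation}
\end{theo}

Formula \eqref{eq:trivalent} is \cite[Proposition 4.1]{ZS}. The proof is in
Appendix \ref{app:main}.

\begin{rem}
In \cite[Lemma 4.2]{ZS} larger degrees are handled by writing $T$ as a contraction
of a tree $T^*$ with degrees at most three. The tree cumulants with respect to
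$T^*$ are again given by \eqref{eq:trivalent}, read on $T$. To see this, apply the
theorem to $T^*$ with $Y_u=Y_v$, and hence $\eta_{u,v}=1$, on each contracted edge.
The nodes of $T^*(I)$ that merge into a node of degree $d$ in $T(I)$ form a subtree
with $d$ edges leading out of it, so their exponents add up to $d-2$.
\end{rem}

From now on $\kappa_I(\omega)$ denotes the right-hand side of \eqref{eq:main}, for
any real $\omega$. It is invariant under switching an inner node, because
$g_d(1-\lambda)=(-1)^dg_d(\lambda)$.

Where all means involved lie in $(0,1)$, put
$\rho_e=\eta_{u,v}\sigma_u/\sigma_v$ for $e=(u,v)$. For any two nodes let
$\rho_{uv}$ be the product of the $\rho_e$ along the path between them, with
$\rho_{vv}=1$. Substitute $\eta_{u,v}=\rho_e\sigma_v/\sigma_u$ in \eqref{eq:main}.
Each $\sigma_v$, including $\sigma_{r(I)}$, then has exponent $2-\deg v$, and so
\begin{equation}\label{eq:rho}
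\kappa_I(\omega)=\prod_{i\in I}\sigma_i
\prod_{v\in V(I)\setminus I}\frac{g_{\deg v}(\lambda_v)}{\sigma_v^{\deg v-2}}
\prod_{e\in E(I)}\rho_e .
\end{equation}
Nodes of degree two contribute the factor $1$. The restriction of $Y$ to a path is
a Markov process on that path, so for $\omega\in\Omega_T$ formula \eqref{eq:rho}
also shows that $\rho_{uv}$ is the correlation of $Y_u$ and $Y_v$.

\section{The geometry of the fibers}\label{sec:fibers}

Fix $\hat p\in\cM_T$, and mark its moments and tree cumulants with a hat. As in
\cite{ZS}, we assume that no leaf variable is constant. The \emph{fiber} $\hO_T$ is
the non-empty set of $\omega\in\Omega_T$ that give $\hat p$.

An edge is \emph{isolated} if $\hat\mu_{ij}=0$ for all leaves $i,j$ whose path
contains it. Let $\hE$ be the set of isolated edges and let
$\hT=(V,E\setminus\hE)$. No inner node has degree one in $\hT$, so every path in
$\hT$ with an edge can be prolonged within $\hT$ until both ends are leaves. Let
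$\hV$ be the set of inner nodes of degree zero in $\hT$, and let $l_2$ be the
number of nodes of degree two in $\hT$.

We use two kinds of paths, each having at least one edge.
\begin{itemize}
\item An \emph{anchor} is a leaf or a node of degree at least three in $\hT$. A
\emph{chain} is a path in $\hT$ between two anchors whose interior nodes have
degree two in $\hT$. The chains partition $E\setminus\hE$. If the chain $c$ has
$m_c$ edges, then $\sum_c(m_c-1)=l_2$.
\item A \emph{bridge} is a path of isolated edges whose interior nodes lie in $\hV$
and whose ends do not. Any isolated edge of $T(I)$ can be prolonged to a bridge
within $T(I)$, since the nodes of $\hV$ are inner and meet only isolated edges. In
particular, every element of $\hV\cup\hE$ lies on a bridge.
\end{itemize}

\begin{lem}\label{lem:active}
Let $\omega\in\Omega_T$ and $|I|\geq2$. If $\kappa_I(\omega)\ne0$, then all edges
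of $T(I)$ are active. For $|I|=2$ the converse holds.
\end{lem}

\begin{proof}
If $\kappa_I\neq0$, then by \eqref{eq:main} the node $r(I)$ is non-degenerate and
$\eta_e\ne0$ on $E(I)$. An edge with $\eta_e\neq0$ that leaves a non-degenerate
node is active, so it enters a non-degenerate node. Working down from $r(I)$ proves
the first claim. The converse follows from
$\kappa_{ij}=\sigma^2_{r(ij)}\prod_{e\in E(ij)}\eta_e$.
\end{proof}

Write $\omega=(\omega',\omega'')$, where $\omega''$ consists of the coordinates
indexed by $\hV\cup\hE$ and $\omega'$ of all others. The equations
\begin{equation}\label{eq:inside}
\lambda_i=\hat\lambda_i\quad(i\in[n]),\qquad
\kappa_I(\omega)=\hat\kappa_I\quad(|I|\ge2,\ T(I)\subseteq\hT)
\end{equation}
involve only $\omega'$. Let $M$ be the set of their solutions $\omega'$ with
$0<\lambda_v<1$ for $v\notin\hV$ and $\eta_e\ne0$ for $e\notin\hE$. Let
$Q\subseteq M$ be the subset on which the edges of $\hT$ satisfy \eqref{eq:ineq}.

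\begin{lem}\label{lem:split}
A point $\omega\in\Omega_T$ lies in $\hO_T$ if and only if $\omega'\in M$ and every
bridge contains an inactive edge.
\end{lem}

\begin{proof}
Let $\omega\in\hO_T$. By Lemma \ref{lem:active} all edges of $\hT$ are active, so
$\omega'\in M$. Prolong a bridge by edges of $\hT$ to a path between two leaves
$i,j$. This path contains an isolated edge, so $\hat\mu_{ij}=0$. By Lemma
\ref{lem:active} it has an inactive edge, which must lie on the bridge.

Conversely, suppose both conditions hold. If $T(I)\not\subseteq\hT$, then $T(I)$
contains a bridge, so $\kappa_I(\omega)=0$ by Lemma \ref{lem:active}. The same
applies to any point of the fiber, so $\hat\kappa_I=0$. Together with
\eqref{eq:inside}, this shows that $\omega$ has the means and tree cumulants of
$\hat p$.
\end{proof}

In particular, every point of the fiber has $\omega'\in Q$, and
\begin{equation}\label{eq:extend}
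\omega'\in Q,\quad \eta_e=0\text{ on }\hE,\quad 0\le\lambda_v\le1\text{ on }\hV
\qquad\Longrightarrow\qquad\omega\in\hO_T .
\end{equation}

Choose a point of the fiber. For a chain $c$ with ends $u,v$, let $\epsilon_c$ be
the number of zero cells in the $2\times2$ joint distribution of $(Y_u,Y_v)$. Let
$\Delta_k$ denote the $k$-dimensional simplex.

\begin{prop}\label{prop:Q}
The numbers $\epsilon_c$ lie in $\{0,1,2\}$ and do not depend on the chosen point.
The set $M$ is a smooth manifold of dimension $2l_2$. The set $Q$ has
$2^{|V|-n-|\hV|}$ connected components, each diffeomorphic to
\begin{equation}\label{eq:simplices}
\prod_{c}\,(\Delta_{m_c-1})^{2-\epsilon_c}.
\end{equation}
The group generated by switches of the inner nodes outside $\hV$ permutes these
components simply transitively.
\end{prop}

This proposition and the three results below are proved in Appendix
\ref{app:fibers}.

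\begin{theo}[Smooth fibers]\label{thm:smooth}
Suppose every inner node has degree at least two in $\hT$. Then $\hO_T$ is the
intersection of $\Omega_T$ with a smooth manifold of dimension $2l_2$. It is a
disjoint union of $2^{|V|-n}$ pieces, related by switches and each diffeomorphic to
the polytope \eqref{eq:simplices}. Hence it is a manifold with corners, and
\[
\dim\hO_T=2l_2-\sum_c\epsilon_c\,(m_c-1).
\]
The dimension equals $2l_2$ if $\hat p$ is the image of an interior point of
$\Theta_T$. If every inner node has degree at least three in $\hT$, then $\hO_T$
consists of exactly $2^{|V|-n}$ points.
\end{theo}

Say that $v$ \emph{separates} three leaves if they are joined to $v$ by paths in
$\hT$ that start with three different edges. Put
$D_{ijk}=\hat\mu_{ijk}^2+4\hat\mu_{ij}\hat\mu_{ik}\hat\mu_{jk}$.

\begin{cor}\label{cor:formulas}
The parameters are identified up to switching inner nodes if and only if
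$\hV=\emptyset$ and $\epsilon_c=2$ for every chain with $m_c\ge2$. Otherwise the
fiber is infinite.

Suppose every inner node has degree at least three in $\hT$. Then on the fiber
$\eta_e=0$ for $e\in\hE$, and if $v$ separates $i,j,k$, then
\[
\bar\mu_v^2=\frac{\hat\mu_{ijk}^2}{D_{ijk}},\qquad
\eta_{v,i}^2=\frac{D_{ijk}}{\hat\mu_{jk}^2}\ \text{ if }(v,i)\in E,\qquad
\eta_{i,v}^2=\frac{\hat\mu_{ij}^2\hat\mu_{ik}^2}{\hat\sigma_i^4D_{ijk}}
\ \text{ if }(i,v)\in E .
\]
Let $(u,v)$ be an edge of $\hT$ between inner nodes, with leaves $i,j$ on the side
of $u$ and $k,l$ on the side of $v$. If $u$ separates $i,j,k$ and $v$ separates
$i,k,l$, then
\[
\eta_{u,v}^2=\frac{\hat\mu_{il}^2}{\hat\mu_{ij}^2}\,\frac{D_{ijk}}{D_{ikl}} .
\]
\end{cor}

It remains to treat the case $\hV\ne\emptyset$. Call $S\subseteq\hV\cup\hE$ a
\emph{cut} if every bridge contains an element of $S$, and put
\[
L_S=\{\omega'':\ \bar\mu_v^2=1\text{ for all nodes }v\in S,\ \
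\eta_e=0\text{ for all edges }e\in S\}.
\]
This is a disjoint union of parallel affine spaces, so $M\times L_S$ is a smooth
manifold in $\R^{|V|+|E|}$. The \emph{deepest singularity} of \cite{ZS} is
$\hO_{\mathrm{deep}}=\{\omega\in\hO_T:\omega''\in L_{\hV\cup\hE}\}$.

\begin{theo}[Singular fibers]\label{thm:singular}
Suppose $\hV\neq\emptyset$, and let $S$ range over the cuts that are minimal under
inclusion. Then
\[
\hO_T=\Omega_T\cap\bigcup_S(M\times L_S),\qquad
\hO_{\mathrm{deep}}=\Omega_T\cap\bigcap_S(M\times L_S).
\]
The set $\hO_{\mathrm{deep}}$ is non-empty and lies on the boundary of $\Omega_T$.
The fiber is singular at each point of $\hO_{\mathrm{deep}}$: no neighborhood of
such a point in $\hO_T$ is a smooth submanifold with corners of $\R^{|V|+|E|}$.
\end{theo}

\section{Example: The quartet tree}\label{sec:example}

Let $T$ have the edges $(r,1),(r,2),(r,a),(a,3),(a,4)$. Two sets of edges have
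exactly $1,2,3,4$ as their nodes of degree one: the whole tree, and the tree without
$(r,a)$. The expansion of Appendix \ref{app:main} therefore reads
\[
\mu_{1234}=\sigma_r^2\,\bar\mu_r\bar\mu_a\,
\eta_{r,1}\eta_{r,2}\eta_{r,a}\eta_{a,3}\eta_{a,4}
+(\sigma_r^2\eta_{r,1}\eta_{r,2})(\sigma_a^2\eta_{a,3}\eta_{a,4}),
\]
which is the relation $\mu_{1234}=\kappa_{1234}+\kappa_{12}\kappa_{34}$.

If all six covariances are non-zero, the fiber has four points. Suppose instead
that only $\hat\mu_{12}$ and $\hat\mu_{34}$ are non-zero. Then $\hE=\{(r,a)\}$, the
chains are $1,r,2$ and $3,a,4$, and $l_2=2$. If the distributions of $(Y_1,Y_2)$
and $(Y_3,Y_4)$ have no zero cells, the fiber consists of four cubes of dimension
$4=2l_2$.

Now let $Y_1=Y_2$ and $Y_3=Y_4$ be two independent fair coins. Again $l_2=2$. But
$\rho_{r1}\rho_{r2}=1$ forces $Y_r$ to equal $Y_1$ or $1-Y_1$, and likewise for
$Y_a$, so the fiber has four points. Thus the value $2l_2$ in
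\cite[Theorem 5.4]{ZS} needs an extra hypothesis.

Positivity of $\hat p$ is not enough. Subdivide $(r,a)$ by a node $h$ and attach a
fifth leaf to $h$. Let $Y_r=Y_h=Y_a$ be a fair coin, let $Y_1,\dots,Y_4$ be copies
of it with independent errors of probability $1/4$, and let $Y_5$ be an independent
fair coin. Then $\hat p$ is positive and $l_2=1$. The chain $r,h,a$ has
$\epsilon_c=2$, so the fiber has eight points.

\section{Discussion}

The expansion explains why edge partitions are the right index set for tree
cumulants: those without singleton blocks list the forests that survive centering.
The product form depends on the variables being binary. A $2\times2$ transition
matrix minus its marginal part has rank at most one, so the weight of a forest
splits into node and edge factors. With more states this rank can be larger, and
the weights become contractions of tensors. We have not studied the fibers in that
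setting.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

For $|B|\ge2$ let $k_B$ be the right-hand side of \eqref{eq:main} with $B$ in place
of $I$, and put $k_i=0$. Since \eqref{eq:def} has only one solution, it suffices to
show that the $k_B$ satisfy it.

Put $p_v(1)=\lambda_v$ and $p_v(0)=1-\lambda_v$. By \eqref{eq:markov} and
\eqref{eq:theta},
\[
\mu_I=\sum_{y\in\{0,1\}^V}\ \prod_{i\in I}(y_i-\lambda_i)\cdot p_r(y_r)
\prod_{(u,v)\in E}\bigl[\,p_v(y_v)+\eta_{u,v}(y_u-\lambda_u)(2y_v-1)\,\bigr].
\]
Multiply out the last product, and let $F\subseteq E$ be the set of edges at which
the second summand is taken. Let $d_v$ be the number of edges of $F$ at $v$,
increased by one if $v\in I$. For fixed $F$ the sum over $y$ factorizes over the
nodes, so
\[
\mu_I=\sum_{F\subseteq E}\ \prod_{e\in F}\eta_e\prod_{v\in V}w_v .
\]
If an edge of $F$ enters $v$, then
\[
w_v=\sum_{y=0}^1(2y-1)(y-\lambda_v)^{d_v-1}=g_{d_v}(\lambda_v).
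\]
If none does, then
\[
w_v=\sum_{y=0}^1p_v(y)(y-\lambda_v)^{d_v}=
\begin{cases}1,&d_v=0,\\ \sigma_v^2\,g_{d_v}(\lambda_v),&d_v\ge1.\end{cases}
\]

Since $g_1=0$, we may discard every $F$ with some $d_v=1$. The remaining forests $F$
are those whose nodes of degree one are exactly the elements of $I$. The components
of such a forest are disjoint trees $T(B)$, where the sets $B$ partition $I$ and
$|B|\ge2$. By \eqref{eq:disjoint}, this is a bijection between the remaining
forests and the partitions in $\Pi_{T(I)}$ without singleton blocks.

In a component $T(B)$, the only node not entered by an edge of $F$ is $r(B)$. The
nodes of $B$ have $d_v=2$, where $g_2=1$, and at the other nodes $d_v$ is the degree
in $T(B)$. So this component contributes exactly $k_B$, while nodes outside $F$
contribute $1$. As $k_i=0$, we obtain
\[
\mu_I=\sum_{\pi\in\Pi_{T(I)}}\prod_{B\in\pi}k_B .
\]
This proves \eqref{eq:main}. Formula \eqref{eq:trivalent} follows from $g_2=1$ and
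$g_3(\lambda_v)=\bar\mu_v$.\qed

\section{Proofs of the results on fibers}\label{app:fibers}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
\emph{Signs.} Take a point of the fiber and, moving down from the root, switch
nodes so that all $\eta_e\ge0$. This may relabel the states of some leaves. Such a
relabeling leaves $\hT$ unchanged and carries $M$ and $Q$ linearly to the
corresponding sets of the relabeled distribution. So we may assume that all
$\hat\mu_{ij}\ge0$.

Let $M^+$ and $Q^+$ be the parts of $M$ and $Q$ on which $\rho_e>0$ for all edges of
$\hT$. They are non-empty. In each component of $\hT$ outside $\hV$ choose a leaf
$o$. A point of $M$ lies in $M^+$ exactly when $\rho_{ov}>0$ for all nodes $v$ of
each such component. For leaves $v$ this holds already, by \eqref{eq:inside}.
Switching an inner node $v$ changes the sign of $\rho_{ov}$ and of no other
$\rho_{ow}$. Hence exactly one set of switches of inner nodes outside $\hV$ moves a
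given point of $M$ into $M^+$. Therefore $M$ and $Q$ are disjoint unions of
$2^{|V|-n-|\hV|}$ relatively open copies of $M^+$ and $Q^+$.

\emph{Equations.} Put $z_v=\frac12\log\frac{1-\lambda_v}{\lambda_v}$, so that
$\bar\mu_v/\sigma_v=2\sinh z_v$. The $z_v$ and $\log\rho_e$ are global coordinates,
with arbitrary real values, on the open set of $\omega'$ with all
$\lambda_v\in(0,1)$ and all $\eta_e>0$. Put $b_{vi}=\rho_{vi}\sigma_i$. If $v$
separates $i,j,k$, then \eqref{eq:rho} gives, on $M$,
\begin{equation}\label{eq:tripod}
\hat\mu_{ij}=b_{vi}b_{vj},\quad \hat\mu_{ik}=b_{vi}b_{vk},\quad
\hat\mu_{jk}=b_{vj}b_{vk},\quad
\hat\mu_{ijk}=\frac{\bar\mu_v}{\sigma_v}\,b_{vi}b_{vj}b_{vk}.
\end{equation}
On $M^+$ the $b$'s are positive, so these equations determine them, and then $z_v$.
Thus for each anchor $v$ and each leaf $i$ in its component, $z_v$ and $\rho_{vi}$
are constant on $M^+$; when $v$ is a leaf, they are observed. For a chain with ends
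$u,v$, prolong it beyond $v$ to a leaf $i$, possibly $v$ itself. Then
$\rho_{uv}=\rho_{ui}/\rho_{vi}$ is constant as well.

Conversely, every $T(I)\subseteq\hT$ is a union of chains, and its nodes of degree
other than two are anchors. By \eqref{eq:rho}, the constants just found determine
$\kappa_I(\omega)$. So $M^+$ is defined exactly by fixing $z_v$ at each anchor and
$\sum_{e\in c}\log\rho_e$ on each chain. It is an affine subspace in our
coordinates.

\emph{Inequalities.} For an ordered pair of nodes in one component of $\hT$, put
\[
a(u,v)=-\log\frac{\rho_{uv}\sigma_u\sigma_v}{\lambda_u(1-\lambda_v)}
=-\log\rho_{uv}+z_v-z_u .
\]
This quantity adds along paths. For an edge $(u,v)$ with $\eta_{u,v}>0$, formula
\eqref{eq:theta} shows that $\theta^{(v)}_{1|1}$ and $\theta^{(v)}_{0|0}$ are
positive and that
\[
\theta^{(v)}_{0|1}=(1-\lambda_v)\bigl(1-e^{-a(u,v)}\bigr),\qquad
\theta^{(v)}_{1|0}=\lambda_v\bigl(1-e^{-a(v,u)}\bigr).
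\]
So the edge inequalities say exactly that $a(u,v)\ge0$ and $a(v,u)\ge0$.

On a chain $c=(v_0,\dots,v_m)$ put $\alpha_s=a(v_{s-1},v_s)$ and
$\beta_s=a(v_s,v_{s-1})$ for $1\le s\le m$. Then
\[
\alpha_s+\beta_s=-2\log\rho_{v_{s-1}v_s},\qquad
\alpha_s-\beta_s=2(z_{v_s}-z_{v_{s-1}}).
\]
With $z_{v_0}$ fixed, this is an invertible affine change of the $2m$ coordinates
$z_{v_s}$ and $\log\rho_{v_{s-1}v_s}$. The conditions on $z_{v_m}$ and
$\rho_{v_0v_m}$ become
\[
\alpha_1+\dots+\alpha_m=A_c,\qquad \beta_1+\dots+\beta_m=B_c,
\]
where $A_c=a(v_0,v_m)$ and $B_c=a(v_m,v_0)$ are constants. Different chains share
only anchors, whose coordinates are fixed. Hence $M^+$ has dimension
$\sum_c2(m_c-1)=2l_2$. Its subset $Q^+$ is given by $\alpha_s,\beta_s\ge0$ on every
chain. As $Q^+$ is non-empty, $A_c,B_c\ge0$ and
\[
Q^+\cong\prod_c\,(A_c\Delta_{m_c-1})\times(B_c\Delta_{m_c-1}),
\]
where $A\Delta_{m-1}=\{x\in\R^m_{\ge0}:\sum_s x_s=A\}$ is a point if $A=0$.

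Finally, take a point of the fiber with $\omega'\in Q^+$. The ends $u=v_0$ and
$v=v_m$ are positively correlated, so the cells $(0,0)$ and $(1,1)$ of their joint
distribution are positive. The other two cells are
$\lambda_u(1-\lambda_v)(1-e^{-A_c})$ and $\lambda_v(1-\lambda_u)(1-e^{-B_c})$.
Switching only permutes cells. So at every point of the fiber $\epsilon_c$ is the
number of zeros among $A_c,B_c$, which gives \eqref{eq:simplices}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Here $\hV=\emptyset$, so the bridges are the single isolated edges. If
$\omega'\in M$, all nodes are non-degenerate, and an edge is inactive exactly when
$\eta_e=0$. By Lemma \ref{lem:split},
\[
\hO_T=\Omega_T\cap(M\times\{0\})=Q\times\{0\}.
\]
Now apply Proposition \ref{prop:Q}, noting that a product of simplices is a
manifold with corners. At an interior point of $\Theta_T$ the distribution of $Y$ is
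positive, so all $\epsilon_c=0$. If all inner degrees in $\hT$ are at least three,
then all $m_c=1$ and \eqref{eq:simplices} is a point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:formulas}]
If $\hV\ne\emptyset$, the fiber is infinite by \eqref{eq:extend}. If
$\hV=\emptyset$, the criterion says that \eqref{eq:simplices} is a point, and
Theorem \ref{thm:smooth} applies. From \eqref{eq:tripod} and
$\bar\mu_v^2+4\sigma_v^2=1$ we get
\[
b_{vi}^2=\frac{\hat\mu_{ij}\hat\mu_{ik}}{\hat\mu_{jk}},\qquad
\frac{\bar\mu_v^2}{\sigma_v^2}=
\frac{\hat\mu_{ijk}^2}{\hat\mu_{ij}\hat\mu_{ik}\hat\mu_{jk}},\qquad
\frac1{\sigma_v^2}=\frac{D_{ijk}}{\hat\mu_{ij}\hat\mu_{ik}\hat\mu_{jk}} .
\]
These give $\bar\mu_v^2$. The other formulas follow on substituting in
\[
\eta_{v,i}=\frac{b_{vi}}{\sigma_v},\qquad
\eta_{i,v}=\frac{b_{vi}\sigma_v}{\hat\sigma_i^2},\qquad
\eta_{u,v}=\frac{b_{uk}/\sigma_u}{b_{vk}/\sigma_v}.\qedhere
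\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Let $\omega\in\Omega_T$ with $\omega'\in M$, so that only nodes of $\hV$ can be
degenerate. A bridge has an inactive edge exactly when it contains an edge with
$\eta_e=0$ or a node of $\hV$ with $\bar\mu_v^2=1$. By Lemma \ref{lem:split},
$\omega$ lies in the fiber exactly when such nodes and isolated edges form a cut,
that is, when they include a minimal cut. This is the first formula.

For the second formula it suffices to show that each $s\in\hV\cup\hE$ belongs to a
minimal cut. Take a bridge $P$ through $s$. No bridge is a proper subpath of another,
so $s$ and the isolated edges outside $P$ form a cut. Any minimal cut inside this one
must meet $P$, and so contains $s$. The set $\hO_{\mathrm{deep}}$ is non-empty by
\eqref{eq:extend}. It lies on the boundary because $|\bar\mu_v|\le1$ throughout
$\Omega_T$.

By \eqref{eq:extend}, each point of $\hO_{\mathrm{deep}}$ is a limit of points
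$\omega\in\hO_T$ with $\eta_e=0$ on $\hE$ and $0<\lambda_v<1$ for all $v$. It is
therefore enough to show that the fiber is not a submanifold with corners near such
an $\omega$. Consider the tangent cone at $\omega$, the set of limits of
$(\omega_k-\omega)/t_k$ with $\omega_k\in\hO_T$ and $t_k\downarrow0$. For a
submanifold with corners this cone is a linear image of
$\R^a\times\R_{\ge0}^b$, and so is closed under addition.

Take a bridge $P$ through a node of $\hV$. Each edge $e$ of $P$ has an end in $\hV$,
so every bridge through $e$ has another edge. Also, the edge inequalities of $e$ are
strict at $\omega$. By Lemma \ref{lem:split}, a small change of $\eta_e$ alone
therefore stays in the fiber, and the coordinate vector $\partial/\partial\eta_e$
lies in the tangent cone. But near $\omega$ all nodes are non-degenerate, so
$\prod_{e\in P}\eta_e=0$ on the fiber. Hence
$\sum_{e\in P}\partial/\partial\eta_e$ does not lie in the tangent cone, and the cone
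is not closed under addition.
\end{proof}

\end{document}
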